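\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{settingF}{Setting (F)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ddc}{dd^c}
\newcommand{\om}{\omega}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
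\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\FS}{\mathrm{FS}}

\title[K\"ahler--Einstein metrics via bounded minimizers]{K\"ahler--Einstein metrics on families of Fano varieties via bounded minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Trusiani showed that a K\"ahler--Einstein metric on a $\BQ$-Fano variety with discrete automorphism group persists under $\BQ$-Gorenstein deformations, with uniformly bounded potentials that vary continuously. We give a short proof of this theorem. On each fibre we minimize the Ding functional among potentials of oscillation at most $M$, and we show that one step of the Ricci iteration, applied to the minimizer, respects this constraint. That step lowers the functional unless the metric is K\"ahler--Einstein, so existence and the uniform estimate follow together. The variational argument involves only uniformly bounded functions.
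\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a $\BQ$-Fano variety, that is, a normal projective variety with klt singularities and $-K_X$ ample. K\"ahler--Einstein metrics on $X$ correspond to bounded $\om$-plurisubharmonic ($\om$-psh) solutions of
\[
 V^{-1}(\om+\ddc\vph)^n=e^{-\vph}\mu .
\]
Here $\om\in c_1(X)$ is a K\"ahler form of volume $V$ and $\mu$ is the associated adapted probability measure. Solutions need not exist, and their existence is governed by K-stability \cite{LTW,LXZ}. In moduli problems one needs to know how they behave when $X$ moves in a family with singular members.

For Monge--Amp\`ere equations with a prescribed $L^p$ density, Di Nezza, Guedj and Guenancia \cite{DGG} made Ko{\l}odziej's $L^\infty$-estimate uniform in families. This does not settle the Fano case, where the density $e^{-\vph}$ is large exactly where the unknown is very negative. That case was treated by Koiso \cite{Koi} for smooth families, by Spotti, Sun and Yao \cite{SSY} for smoothings, and by Pan and Trusiani \cite{PT} in general. The aim of this article is to give a short proof of the two main theorems of \cite{PT}.

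\subsection*{Openness}
The first theorem concerns existence.

\begin{bigthm}[{\cite[Thm.~A]{PT}}]\label{thmA}
Consider a proper surjective holomorphic map $\pi:\CX\to\BD$ with connected fibres $X_t$, where $\CX$ is a $\BQ$-Gorenstein variety of dimension $n+1$ and $-K_{\CX/\BD}$ is $\pi$-ample. Suppose that $X_0$ is klt, has discrete automorphism group, and carries a K\"ahler--Einstein metric. Then $X_t$ carries a unique K\"ahler--Einstein metric $\om_{\KE,t}$ for every small $t$.
\end{bigthm}

This statement can also be obtained from the Yau--Tian--Donaldson correspondence \cite{LTW,LXZ} and the openness theorem of Blum and Liu \cite{BL}. As in \cite{PT}, neither is used here.

\subsection*{The uniform estimate}
Fix a K\"ahler form $\om\in c_1(-K_{\CX/\BD})$. Let $\om_t$ be its restriction to $X_t$ and $\mu_t$ the adapted probability measure. Write $\om_{\KE,t}=\om_t+\ddc\vph_t$, with $\vph_t$ normalized by $V^{-1}\om_{\KE,t}^n=e^{-\vph_t}\mu_t$.

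\begin{bigthm}[{\cite[Thm.~B]{PT}}]\label{thmB}
With the hypotheses of Theorem~\ref{thmA}, the following hold over a neighborhood of $0\in\BD$.
\begin{enumerate}
\item[(i)] There is a constant $M$ such that $\osc_{X_t}\vph_t\le M$ for all $t$.
\item[(ii)] In holomorphic coordinates $(z,t)$ on the smooth locus of $\pi$, the function $\vph_t(z)$ depends continuously on $t$ for the $\CC^\infty$-topology in $z$.
\item[(iii)] For $0\le k\le n$, the current $\om_{\KE,t}^k\wedge[X_t]$ on $\CX$ depends continuously on $t$.
\end{enumerate}
\end{bigthm}

Item (ii) is smooth variation in the sense of \cite[\S2.2, \S5.3]{PT}. Our proof also covers log Fano pairs (Section~\ref{sec:log}). We do not reprove the uniform Moser--Trudinger inequality of \cite[\S5.4]{PT}, which is not part of these two theorems.

\subsection*{Highlights of the proofs}
The argument of \cite{PT} takes place among unbounded potentials of finite energy, and it rests on two substantial results. One is the upper semi-continuity of the Monge--Amp\`ere energy in families, proved with Bergman kernels and a uniform Ohsawa--Takegoshi theorem. The other is a Demailly--Koll\'ar theorem in families, proved by studying Lelong numbers on singular spaces. They are combined with coercivity of the Ding functional on $X_0$ and its convexity along geodesics. Later work has extended this framework to the Mabuchi functional \cite{PTT} and established Demailly--Koll\'ar continuity on a fixed klt pair \cite{DZ}.

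We avoid unbounded potentials by imposing the desired bound from the start. Let $\vph_t$ minimize the Ding functional $\D_t$ on
\[
 \CK_t=\{u\in\PSH(X_t,\om_t)\mid \osc u\le M\},
\]
with $\int e^{-\vph_t}d\mu_t=1$. There are three steps.
\begin{enumerate}
\item The minimizers converge to the K\"ahler--Einstein potential $\vph_0$. Since they are uniformly bounded, their exponential integrals pass to the limit by dominated convergence. Semi-continuity of the energy follows in a few lines from its concavity and from approximation by smooth functions on the ambient projective space.
\item Hence, for small $t$, the $L^2$-norm of $e^{-\vph_t}$ is bounded by a constant \emph{which does not depend on $M$}. If $M$ was chosen large, the solution $w$ of $V^{-1}(\om_t+\ddc w)^n=e^{-\vph_t}\mu_t$ therefore lies in $\CK_t$.
\item Jensen's inequality gives $\D_t(w)<\D_t(\vph_t)$ unless $\vph_t$ is K\"ahler--Einstein. By minimality, it is.
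\end{enumerate}
Smooth convergence then follows from the comparison principle and Savin's small perturbation theorem, with no Laplacian estimate.

We quote four main results, each stated in full below. Two are also inputs of \cite{PT}: the theory of K\"ahler--Einstein metrics on a single variety \cite{BBEGZ}, and the uniform estimates of \cite{DGG}. The other two are the approximation theorem of Coman, Guedj and Zeriahi \cite{CGZ} and Savin's theorem \cite{Sav}. Geodesic convexity enters only through the first of the four. No result of \cite{PT} is used.

Several ideas are borrowed. The notion of convergence in families, and the plan of passing to the limit in the Ding functional, come from \cite{PT}. Step (3) is the known monotonicity of the Ricci iteration; see \cite{Rub,Kel} and \cite[\S6]{BBEGZ}. The auxiliary equation in Lemma~\ref{lem:unif} goes back to Ko{\l}odziej's stability estimate \cite{Kol03}, and the same computation on a fixed manifold appears in \cite[Lem.~2.1]{DZZ}. Savin's theorem has been applied to complex Monge--Amp\`ere equations in \cite{Li,CS}, among others. Our contribution is the constrained minimization, together with the use of one Ricci step to remove the constraint.

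\subsection*{Organization of the article}
Section~\ref{sec:prelim} deals with a single variety. Section~\ref{sec:fam} sets up families and the convergence of bounded potentials, and Section~\ref{sec:lsc} proves semi-continuity of the Ding functionals. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

We put $\ddc=\frac{i}{2\pi}\partial\bar\partial$. In this section $X$ is a $\BQ$-Fano variety of dimension $n$, and $\om$ is a K\"ahler form which is the curvature of a smooth metric $h$ on $-K_X$. We write $\CP(X)$ for the set of \emph{bounded} $\om$-psh functions, and $\om_u=\om+\ddc u$. Since $X$ is normal, a bounded $\om$-psh function on the complement of a proper analytic subset extends uniquely to an element of $\CP(X)$ \cite[Thm.~1.7]{Dem}. An inequality between elements of $\CP(X)$ that holds almost everywhere holds everywhere.

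\subsection{Monge--Amp\`ere energy}
For $u\in\CP(X)$, the Bedford--Taylor measures $\om_u^j\wedge\om^{n-j}$ have mass $V=(-K_X)^n$ and do not charge proper analytic subsets. Set
\[
 \MA(u)=\frac{\om_u^n}{V},\qquad
 \E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_X u\,\om_u^j\wedge\om^{n-j}.
\]
We use the concavity of $\E$ and the comparison principle: for $u,v\in\CP(X)$,
\begin{gather}
 \E(u)\le \E(v)+\int_X(u-v)\MA(v),\label{eq:concave}\\
 \int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u).\label{eq:comparison}
\end{gather}
Both are standard and can be checked on a resolution; see \cite[Ch.~9--10]{GZ}.

\subsection{The Ding functional and the Ricci iteration}
If $\sigma$ is a local generator of $mK_X$, the formula
\[
 \tilde\mu=\bigl(i^{mn^2}\sigma\wedge\bar\sigma/|\sigma|_h^2\bigr)^{1/m}
\]
defines a smooth volume form on $X^\reg$. Its mass is finite because $X$ is klt. The \emph{adapted probability measure} $\mu$ is the multiple of $\tilde\mu$ of mass one. A \emph{K\"ahler--Einstein potential} is a function $\vph\in\CP(X)$ with $\MA(\vph)=e^{-\vph}\mu$; each K\"ahler--Einstein metric has exactly one. The Ding functional
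\[
 \D(u)=-\E(u)-\log\int_Xe^{-u}d\mu
\]
is unchanged when a constant is added to $u$.

\begin{thm}[{\cite[\S3, Thm.~4.8, Thm.~5.1]{BBEGZ}}]\label{thm:single}
A K\"ahler--Einstein potential $\vph$ is continuous on $X$, and $\om_\vph$ is a smooth K\"ahler form on $X^\reg$. If $\Aut(X)$ is discrete, then $\vph$ is the only K\"ahler--Einstein potential, and the minimizers of $\D$ on $\CP(X)$ are the functions $\vph+c$ with $c\in\BR$.
\end{thm}

The next lemma is the monotonicity of the Ricci iteration (cf.\ \cite[\S6]{BBEGZ}).

\begin{lem}\label{lem:ricci}
Let $u,w\in\CP(X)$ satisfy $\MA(w)=e^{-u}\mu$. Then $\D(w)\le\D(u)$, and equality holds only if $u$ is a K\"ahler--Einstein potential.
\end{lem}

\begin{proof}
Since $e^{-u}\mu$ is a probability measure, $\D(u)=-\E(u)$. By \eqref{eq:concave} and Jensen's inequality,
\[
 \E(u)-\E(w)\le\int_X(u-w)\,e^{-u}d\mu\le\log\int_Xe^{u-w}e^{-u}d\mu=\log\int_Xe^{-w}d\mu .
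\]
This says $\D(w)\le\D(u)$. Equality in Jensen's inequality forces $u-w$ to be constant, and then $\MA(u)=\MA(w)=e^{-u}\mu$.
\end{proof}

\section{Convergence of bounded potentials in families}\label{sec:fam}

\subsection{Setting and known facts}

\begin{settingF}
The variety $\CX$ is normal and $\BQ$-Gorenstein of dimension $n+1$. The map $\pi:\CX\to\BD$ is proper, surjective and holomorphic with connected fibres, $-K_{\CX/\BD}$ is $\pi$-ample, and the schematic fibre $X_0$ is klt. The K\"ahler form $\om$ is the curvature of a smooth metric on $-K_{\CX/\BD}$.
\end{settingF}

We shrink $\BD$ whenever convenient. The map $\pi$ is flat, so nearby fibres are normal. By inversion of adjunction, $(\CX,X_0)$ is plt and nearby fibres are klt \cite[Thm.~4.9, Cor.~4.10]{Kol13}. Thus every $X_t$ is $\BQ$-Fano, $V=(-K_{X_t})^n$ is constant, and any $t$ can play the role of $0$ in Setting~(F). A subscript $t$ refers to the objects of Section~\ref{sec:prelim} on $(X_t,\om_t)$.

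For $m$ large and divisible, $-mK_{\CX/\BD}$ gives an embedding $\CX\subset\BP^N\times\BD$ in which each $X_t$ is embedded by the complete linear system $|-mK_{X_t}|$. Comparing metrics on this line bundle gives
\[
 \om=\tfrac1m\om_{\FS}+\ddc\rho,\qquad \rho\in\CC^\infty(\CX).
\]
In Theorem~\ref{thmA}, where no form $\om$ is given, we take $\rho=|t|^2$.

Let $\CZ$ be the singular locus of $\pi$, so that $\CZ\cap X_t=X_t^\sing$. Around each point of $X_0^\reg$ there are holomorphic coordinates $(z,t)\in B\times\BD_r$ on $\CX\setminus\CZ$, with $B\subset\BC^n$ a ball. We call these \emph{product charts}.

\begin{thm}\label{thm:DGG}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Thm.~A]{DGG} Let $Y$ be a compact K\"ahler $n$-fold and $\theta$ a closed semi-positive $(1,1)$-form with $V=\int_Y\theta^n>0$. Let $\nu$ be a probability measure such that $\int e^{-\beta(u-\sup u)}d\nu\le C_\beta$ for some $\beta>0$ and all $u\in\PSH(Y,\theta)$. If $g\nu$ is a probability measure and $\|g\|_{L^2(\nu)}\le A$, then $V^{-1}(\theta+\ddc w)^n=g\nu$ has a $\theta$-psh solution whose oscillation is bounded in terms of $n,\beta,C_\beta,A$ alone.
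\item[(b)] \cite[Thm.~2.9 and \S3]{DGG}, \cite[Cor.~4.8]{Ou} In Setting~(F), there are $\alpha,C>0$ such that $\int_{X_t}e^{-\alpha(u-\sup u)}\om_t^n\le C$ for all small $t$ and all $u\in\PSH(X_t,\om_t)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Cor.~C]{CGZ}}]\label{thm:CGZ}
Let $X\subset\BP^N$ be a subvariety. Every $\om_{\FS}$-psh function on $X$ is the pointwise limit on $X$ of a decreasing sequence of smooth $\om_{\FS}$-psh functions on $\BP^N$.
\end{thm}

Let $\CH$ be the set of smooth $\om$-psh functions on $\CX$. Applying Theorem~\ref{thm:CGZ} to $m(u+\rho)$ shows that
\begin{equation}\label{eq:approx}
 \text{every $u\in\CP(X_0)$ is the decreasing limit on $X_0$ of a sequence $v_j\in\CH$.}
\end{equation}
Elements of $\CH$ restrict to every fibre, so they allow us to compare different fibres.

\subsection{Adapted measures}
The following is the klt form of \cite[Lem.~4.4]{DGG}. We include the computation for completeness.

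\begin{lem}\label{lem:Lp}
Write $\tilde\mu_t=f_t\,\om_t^n$. There are $p>1$ and $C>0$ such that $\int_{X_t}f_t^p\,\om_t^n\le C$ for all small $t$.
\end{lem}

\begin{proof}
By Fatou's lemma we may assume $t\ne0$, and by compactness we may work near a point $x\in X_0$. Let $\sigma$ generate $mK_{\CX/\BD}$ near $x$. Choose affine coordinate functions $w_1,\dots,w_n$ on $\BP^N$ whose differentials are generically independent on $X_0$. As relative forms, $(dw_1\wedge\dots\wedge dw_n)^{\otimes m}=g\sigma$. The function $g$ is holomorphic by normality and does not vanish identically on $X_0$. We have $f_t\le C|g|^{-2/m}$, so it suffices to bound $\int|g|^{-2\vep}d\tilde\mu_t$ near $x$ for some $\vep>0$.

Take a log resolution of $(\CX,X_0+\operatorname{div}g)$ near $x$. The preimage of $x$ is covered by finitely many polydiscs with coordinates $z_0,\dots,z_n$ in which, up to units,
\[
 t=\prod z_i^{b_i},\qquad g=\prod z_i^{k_i},\qquad
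 \sigma\otimes\Bigl(\frac{dt}t\Bigr)^{\otimes m}=\prod z_i^{ma_i}\Bigl(\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_n}{z_n}\Bigr)^{\otimes m}.
\]
The $a_i$ are log discrepancies of the plt pair $(\CX,X_0)$. So $a_i>0$, unless $\{z_i=0\}$ is the strict transform of $X_0$, in which case $a_i=k_i=0$. We can thus number the coordinates, and choose $\vep>0$, so that
\[
 b_0>0,\qquad a_0-\vep k_0\ge0,\qquad a_i-\vep k_i>0\quad(1\le i\le n).
\]
Absorbing a unit into $z_0$, we have $t=\prod z_i^{b_i}$ exactly. Then $\frac{dz_0}{z_0}$ can be replaced by $\frac1{b_0}\frac{dt}{t}$ in the wedge product above, and each fibre projects at most $b_0$-to-one to the variables $(z_1,\dots,z_n)$. The contribution of the polydisc is therefore at most
\[
 C\int_{\BD^n}\prod_{i=1}^n|z_i|^{2(a_i-\vep k_i)-2}\,d\lambda<\infty,
\]
where $\lambda$ is Lebesgue measure and $C$ is independent of $t$.
\end{proof}

\begin{defn}
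A family of finite positive measures $\nu_t$ on $X_t$, not charging $X_t^\sing$, is \emph{continuous at $0$} if, as $t\to0$, the total masses converge to $\nu_0(X_0)$ and, in every product chart, the $\nu_t$ have continuous densities converging locally uniformly to that of $\nu_0$.
\end{defn}

Such a family loses no mass near $\CZ$. Indeed, given $\vep>0$, choose a cut-off function $0\le\chi\le1$ with compact support in $\CX\setminus\CZ$ such that $\int(1-\chi)\,d\nu_0<\vep$. Subtracting the convergent integrals $\int\chi\,d\nu_t$ from the total masses gives
\begin{equation}\label{eq:tight}
 \int_{X_t}(1-\chi)\,d\nu_t<\vep\qquad\text{for all small }t.
\end{equation}

For $v\in\CH$, the measures $(\om_t+\ddc v)^j\wedge\om_t^{n-j}$ form a continuous family, since they all have mass $V$. Lemma~\ref{lem:Lp} and H\"older's inequality give
\[
 \int_{X_t}(1-\chi)\,d\tilde\mu_t\le C\Bigl(\int_{X_t}(1-\chi)\,\om_t^n\Bigr)^{1-1/p},
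\]
so \eqref{eq:tight} for $\om_t^n$ implies $\tilde\mu_t(X_t)\to\tilde\mu_0(X_0)$. Hence $(\mu_t)$ is also continuous at $0$.

\begin{cor}\label{cor:Kol}
After shrinking $\BD$, for each $A>0$ there is a constant $C(A)$ with the following property. For every $t$ and every probability measure $g\mu_t$ with $\|g\|_{L^2(\mu_t)}\le A$, there is $w\in\CP(X_t)$ such that
\[
 \MA_t(w)=g\mu_t\qquad\text{and}\qquad\osc_{X_t}w\le C(A).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:DGG}(b), Lemma~\ref{lem:Lp} and H\"older's inequality, $\int e^{-\beta(u-\sup u)}d\mu_t$ is uniformly bounded for $\beta=\alpha(1-1/p)$. Apply Theorem~\ref{thm:DGG}(a) with $\nu=\mu_t$ on a resolution of $X_t$. This is legitimate because, by normality, $X_t$ and its resolution have the same $\om_t$-psh functions.
\end{proof}

\subsection{Convergence in families}
Let $t_k\to0$ and let $u_k\in\CP(X_{t_k})$ be \emph{uniformly bounded}. Following \cite{PT}, we say that $u_k$ \emph{converges} to $u\in\CP(X_0)$ if $u_k\to u$ in $L^1_{\mathrm{loc}}(B)$ in every product chart.

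\begin{lem}\label{lem:conv}
Every such sequence has a convergent subsequence. If $u_k$ converges to $u$, the family $(\nu_t)$ is continuous at $0$, and $G$ is a continuous function on $\CX\times\BR$, then
\begin{equation}\label{eq:DCT}
 \int_{X_{t_k}}G(x,u_k(x))\,d\nu_{t_k}\longrightarrow\int_{X_0}G(x,u(x))\,d\nu_0 .
\end{equation}
\end{lem}

\begin{proof}
Pass to a subsequence along which the measures $u_k\om_{t_k}^n$ converge weakly on $\CX$. In a product chart, the $u_k$ become uniformly bounded psh functions after adding a local potential of $\om$. So they are relatively compact in $L^1_{\mathrm{loc}}(B)$. Any limit point $u$ is $\om_0$-psh, and $u\,\om_0^n$ is the restriction of the weak limit to the chart. The limit point is therefore unique and independent of the chart. These local limits define a bounded $\om_0$-psh function on $X_0^\reg$, which extends to $X_0$.

For \eqref{eq:DCT}, write $G=\chi G+(1-\chi)G$ with $\chi$ as in \eqref{eq:tight}. The first part converges, by a partition of unity and bounded convergence in finitely many product charts. The second part contributes $O(\vep)$.
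\end{proof}

\section{Semi-continuity of the Ding functionals in families}\label{sec:lsc}

The heart of the next statement is the upper semi-continuity of the energy, first proved in \cite[Prop.~C]{PT}. Here it follows from concavity.

\begin{prop}\label{prop:lsc}
In Setting~(F):
\begin{enumerate}
\item[(i)] if $v\in\CH$, then $\D_t(v)\to\D_0(v)$ as $t\to0$;
\item[(ii)] if a uniformly bounded sequence $u_k\in\CP(X_{t_k})$ converges to $u\in\CP(X_0)$, then $\D_0(u)\le\liminf_k\D_{t_k}(u_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:DCT}, the exponential integrals converge in both cases, and $\E_t(v)\to\E_0(v)$ for $v\in\CH$. This proves (i).

For (ii), take $v\in\CH$ with $v\ge u$ on $X_0$. By \eqref{eq:concave},
\[
 \E_{t_k}(u_k)\le\E_{t_k}(v)+\int_{X_{t_k}}(u_k-v)\MA_{t_k}(v).
\]
By \eqref{eq:DCT}, the integral tends to $\int_{X_0}(u-v)\MA_0(v)\le0$. Using \eqref{eq:concave} again, now on $X_0$, we get
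\[
 \limsup_k\E_{t_k}(u_k)\le\E_0(v)\le\E_0(u)+\int_{X_0}(v-u)\MA_0(u).
\]
Let $v$ decrease to $u$ as in \eqref{eq:approx}. The last integral tends to $0$ by monotone convergence.
\end{proof}

\section{Geometric applications}\label{sec:appl}

From now on we work in Setting~(F) and assume that $\Aut(X_0)$ is discrete and that $X_0$ has a K\"ahler--Einstein potential $\vph_0$. Since $\vph_0$ is continuous, \eqref{eq:approx} and Dini's theorem show that
\begin{equation}\label{eq:dini}
 \text{for each $\vep>0$ there is $v\in\CH$ with $|v-\vph_0|<\vep$ on $X_0$.}
\end{equation}

\subsection{Openness and the uniform $L^\infty$-estimate}
With $C(\cdot)$ as in Corollary~\ref{cor:Kol}, set
\[
 A=\|e^{-\vph_0}\|_{L^2(\mu_0)}+1,\qquad
 M=\max\Bigl\{C(A),\ \osc_{X_0}\vph_0+1\Bigr\},\qquad
 \CK_t=\Bigl\{u\in\CP(X_t)\Bigm|\osc_{X_t}u\le M\Bigr\}.
\]
On a fixed fibre, the set $\{u\in\CP(X_t)\mid -M\le u\le0\}$ is $L^1$-compact and $\D_t$ is lower semi-continuous on it. This is classical, and it is also the case of a constant sequence of fibres in Lemma~\ref{lem:conv} and Proposition~\ref{prop:lsc}. Hence $\D_t$ attains its minimum on $\CK_t$. Choose a minimizer $\vph_t$ and normalize it by $\int e^{-\vph_t}d\mu_t=1$. Then $\inf\vph_t\le0\le\sup\vph_t$, so
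\[
 |\vph_t|\le M.
\]
For $t=0$ this notation is consistent, by Theorem~\ref{thm:single}.

\begin{thm}\label{thm:main}
The functions $\vph_t$ converge to $\vph_0$ as $t\to0$, and $\vph_t$ is a K\"ahler--Einstein potential for every small $t$.
\end{thm}

\begin{proof}
\textbf{Step 1: convergence.}
By Lemma~\ref{lem:conv}, it is enough to show that if $t_k\to0$ and $\vph_{t_k}$ converges to $u$, then $u=\vph_0$. Take $v$ as in \eqref{eq:dini}, with $\vep<1/2$. Then $\osc_{X_0}v<M$. As $v$ is continuous and $\pi$ is proper, $v|_{X_t}\in\CK_t$ for small $t$. Minimality and Proposition~\ref{prop:lsc} give
\[
 \D_0(u)\le\liminf_k\D_{t_k}(\vph_{t_k})\le\lim_k\D_{t_k}(v)=\D_0(v)\le\D_0(\vph_0)+2\vep .
\]
Letting $\vep\to0$, we see from Theorem~\ref{thm:single} that $u-\vph_0$ is constant. By \eqref{eq:DCT}, $\int e^{-u}d\mu_0=1$, so $u=\vph_0$.

\smallskip
\noindent\textbf{Step 2: the Ricci iterate stays in $\CK_t$.}
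By Step 1 and \eqref{eq:DCT},
\[
 \|e^{-\vph_t}\|_{L^2(\mu_t)}\longrightarrow\|e^{-\vph_0}\|_{L^2(\mu_0)}<A .
\]
For small $t$, Corollary~\ref{cor:Kol} therefore provides $w_t\in\CP(X_t)$ with $\MA_t(w_t)=e^{-\vph_t}\mu_t$ and $\osc w_t\le C(A)\le M$. Thus $w_t\in\CK_t$.

\smallskip
\noindent\textbf{Step 3: conclusion.}
By minimality, $\D_t(\vph_t)\le\D_t(w_t)$. So equality holds in Lemma~\ref{lem:ricci}, and $\vph_t$ is a K\"ahler--Einstein potential.
\end{proof}

Uniqueness on nearby fibres comes from the following elementary fact.

\begin{lem}\label{lem:aut}
The group $\Aut(X_t)$ is discrete for every small $t$.
\end{lem}

\begin{proof}
Since $X_t$ is embedded by $|-mK_{X_t}|$, the group $\Aut(X_t)$ is the stabilizer of $X_t$ in $\mathrm{PGL}_{N+1}(\BC)$. Suppose it has positive dimension along a sequence $t_k\to0$. Then there are traceless matrices $\xi_k$ of norm one such that $e^{s\xi_k}$ preserves $X_{t_k}$ for all $s\in\BC$. We may assume that $\xi_k\to\xi$. As $\pi$ is open, every point of $X_0$ is a limit of points of $X_{t_k}$. Hence the nontrivial one-parameter group $e^{s\xi}$ preserves $X_0$, a contradiction.
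\end{proof}

Theorem~\ref{thm:main}, Lemma~\ref{lem:aut} and Theorem~\ref{thm:single} together prove Theorem~\ref{thmA} and Theorem~\ref{thmB}(i). They also show that every fibre near $X_0$ satisfies the hypotheses imposed on $X_0$. It therefore suffices to prove (ii) and (iii) at $t=0$.

\subsection{Higher-order estimates away from the singular locus}
We first improve $L^1$-convergence to uniform convergence.

\begin{lem}\label{lem:unif}
In every product chart, $\vph_t\to\vph_0$ locally uniformly as $t\to0$.
\end{lem}

\begin{proof}
Since $\vph_0$ is continuous, Hartogs' lemma gives $\limsup_{t\to0}\sup_K(\vph_t-\vph_0)\le0$ for every compact $K\subset B$. For the lower bound, let $0<\vep<1$ and take $v$ as in \eqref{eq:dini}. It suffices to show that, for small $t$,
\begin{equation}\label{eq:lower}
 \vph_t\ge v-\bigl(2M+4+C(2)\bigr)\vep\qquad\text{on }X_t .
\end{equation}

For small $t$ we have $|v|\le M+1$ on $X_t$. Put $S_t=\{\vph_t<v-2\vep\}\subset X_t$. By \eqref{eq:DCT},
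\[
 \vep\,\mu_t(S_t)\le\int_{X_t}(v-\vep-\vph_t)_+\,d\mu_t\longrightarrow\int_{X_0}(v-\vep-\vph_0)_+\,d\mu_0=0 .
\]
Let $R=2e^M\vep^{-n}$ and take $t$ so small that $R^2\mu_t(S_t)\le1$. The function
\[
 g=R\,\mathbf 1_{S_t}+1-R\,\mu_t(S_t)
\]
is a probability density with $g\ge R\,\mathbf 1_{S_t}$ and $\|g\|_{L^2(\mu_t)}\le2$. By Corollary~\ref{cor:Kol}, there is a solution $w$ of $\MA_t(w)=g\mu_t$ with $\sup w=-M-1$ and $\osc w\le C(2)$. In particular $0\le v-w\le2M+2+C(2)$.

Set $\psi=(1-\vep)v+\vep w-2\vep$ and $U=\{\vph_t<\psi\}$. Then $U\subset S_t$ and $\MA_t(\psi)\ge\vep^n\MA_t(w)$. The comparison principle \eqref{eq:comparison} yields
\[
 2e^M\mu_t(U)\le\int_U\MA_t(\psi)\le\int_U\MA_t(\vph_t)\le e^M\mu_t(U).
\]
So $\mu_t(U)=0$. Hence $\vph_t\ge\psi$ everywhere, which gives \eqref{eq:lower}.
\end{proof}

We use the following special case of Savin's theorem.

\begin{thm}[\cite{Sav}]\label{thm:savin}
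Let $F(Q,s,x)$ be a continuous function of a real symmetric $d\times d$ matrix $Q$, a real number $s$, and a point $x$ in a closed ball $\overline B\subset\BR^d$. Assume that $F$ is nondecreasing in $Q$, that $F(0,0,x)=0$, and that $F$ is smooth and uniformly elliptic near $\{(0,0)\}\times\overline B$. Then there are $\eta,\gamma,C>0$ such that every $\CC^2$ solution of $F(D^2u,u,x)=0$ in $B$ with $|u|\le\eta$ satisfies $\|u\|_{\CC^{2,\gamma}(\frac12B)}\le C$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
Work in a product chart, slightly shrunk. Let $\tau(z,t)$ be the weight of the metric on $-K_{\CX/\BD}$ in the frame dual to $dz_1\wedge\dots\wedge dz_n$. Then $\om=\ddc\tau$ and $\mu_t=c_te^{-\tau}\lambda$, where $c_t\to c_0>0$ because $(\mu_t)$ is continuous at $0$. For a constant $\kappa$ depending only on $n$ and $V$, the smooth strictly psh functions $\phi_t=\tau(\cdot,t)+\vph_t-\log(\kappa c_t)$ all solve the \emph{same} equation
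\begin{equation}\label{eq:local}
 \det(\phi_{t,j\bar k})=e^{-\phi_t}.
\end{equation}
For a hermitian matrix $H$, let $\det_+H$ be $\det H$ if $H\ge0$, and $0$ otherwise. The difference $u=\phi_t-\phi_0$ solves
\[
 {\det}_+(\phi_{0,j\bar k}+u_{j\bar k})-e^{-\phi_0-u}=0 .
\]
This equation meets the hypotheses of Theorem~\ref{thm:savin}, since $\phi_0$ is a smooth strictly psh solution of \eqref{eq:local}. By Lemma~\ref{lem:unif}, $u\to0$ uniformly as $t\to0$. So $\phi_t$ is bounded in $\CC^{2,\gamma}(\frac12B)$ for small $t$. Equation \eqref{eq:local} is then uniformly elliptic along the $\phi_t$, and interior Schauder estimates bound all their derivatives. Hence $\phi_t\to\phi_0$, and so $\vph_t\to\vph_0$, locally in $\CC^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(iii)]
The measures $\nu_t=\om_{\KE,t}^k\wedge\om_t^{n-k}$ have mass $V$, so by (ii) they form a family continuous at $0$. Let $\Theta$ be a test form of bidegree $(n-k,n-k)$ on $\CX$. There is a constant $C$, depending only on $\Theta$, with $|\Theta\wedge\om_{\KE,t}^k|\le C\nu_t$ on $X_t$. Take a smooth $\chi$ as in \eqref{eq:tight}. By (ii),
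\[
 \int_{X_t}\chi\,\Theta\wedge\om_{\KE,t}^k\longrightarrow\int_{X_0}\chi\,\Theta\wedge\om_{\KE,0}^k ,
\]
while the corresponding integrals with $1-\chi$ are at most $C\vep$ in absolute value. Letting $\vep\to0$ finishes the proof.
\end{proof}

\subsection{Extension to log Fano pairs}\label{sec:log}
Let $\CD$ be an effective $\BQ$-divisor on the normal variety $\CX$ whose components all dominate $\BD$, and put $D_t=\CD|_{X_t}$. Assume that $-(K_{\CX/\BD}+\CD)$ is $\BQ$-Cartier and $\pi$-ample, that $(X_0,D_0)$ is klt and has a K\"ahler--Einstein metric, and that $\Aut(X_0,D_0)$ is discrete. Then Theorems~\ref{thmA} and~\ref{thmB} hold for the pairs $(X_t,D_t)$, with (ii) valid away from $\Supp\CD$, as in \cite[\S5.5]{PT}.

To see this, replace $K_{\CX/\BD}$ by $K_{\CX/\BD}+\CD$ and $\CZ$ by $\CZ\cup\Supp\CD$ throughout. Theorem~\ref{thm:single} is proved for pairs in \cite{BBEGZ}. In Lemma~\ref{lem:Lp}, the function $g$ is still holomorphic because $\CD$ is effective. One resolves $X_0+\CD+\operatorname{div}g$, and the $a_i$ become log discrepancies of the plt pair $(\CX,X_0+\CD)$. In Lemma~\ref{lem:aut}, the restriction of $\pi$ to $\Supp\CD$ is open, so $e^{s\xi}$ also preserves $\Supp D_0$. Being connected, this group preserves each component of $D_0$. Nothing else changes.

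\end{document}
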